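\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\eps}{\epsilon}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\agr}{agr}
\DeclareMathOperator{\tip}{tip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Adaptive Interactive Coding at Error Rate $2/7$:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit two-party communication over an adversarial channel in which the order of speaking may depend on what the parties have heard. Ghaffari, Haeupler and Sudan [STOC'14] proved that every $n$-round protocol can be simulated in this setting against any error rate below $2/7$, deterministically, in polynomial time, and with $O(n^2)$ symbols from a constant size alphabet.

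\smallskip

We give a short proof of this theorem. Each party scores a possible transcript by how many received symbols support it, and listens during the last seventh of the time exactly when two transcripts have passed a fixed threshold. Correctness follows from two linear inequalities, each about the score of a single transcript. They replace the weighted votes, the bound on the total weight of a list, and the potential and confidence arguments of the original proof. The same inequalities give the non-adaptive error rates $1/4$ for unique decoding and $1/2$ for list decoding.
\end{abstract}

\section{Introduction}

An interactive coding scheme lets two parties carry out a conversation although an adversary alters some of the symbols they send. Schulman~\cite{Sch96} discovered that a constant fraction of errors can be tolerated. Braverman and Rao~\cite{BR11} raised this fraction to $1/4-\eps$ and showed that $1/4$ is the limit when the order of speaking is fixed in advance.

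Ghaffari, Haeupler and Sudan~\cite{GHS14} passed this limit by letting the parties decide adaptively who speaks. Their main theorem is an efficient deterministic scheme for error rate $2/7-\eps$. They first obtain it over an alphabet of $O(n)$-bit symbols, and then redo the analysis with list decoding and weighted votes to reach a constant alphabet. Ghaffari and Haeupler~\cite{GH14} gave a second route, a general reduction to list decodable \emph{interactive} coding. It has to be combined with a scheme for that problem, such as the one in~\cite{GHS14} or that of Braverman and Efremenko~\cite{BE17}.

Later work has pursued stronger guarantees with more elaborate schemes; see~\cite{Gel17} for a survey of the area. Efremenko, Kol and Saxena reached error rate $7/24$ with linear communication~\cite{EKS20}, and showed that $5/16$ is the exact answer for the special case of exchanging two messages~\cite{EKS21}. Tree codes, on which many schemes with linear communication rest, have recently been made explicit~\cite{DO26,Wan26}.

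In this work we prove the $2/7$ theorem of~\cite{GHS14} directly, with an analysis of under a page. We keep the outline of their scheme: the parties exchange growing subtrees of the protocol tree, an idea that goes back to~\cite{BR11}, they list decode what they receive, and they divide the time in the ratio $3:3:1$. Our contribution is the way transcripts are scored, the rule that decides who listens, and the analysis that these allow. The only tool is an ordinary list decodable block code, which~\cite{GHS14} uses as well.

\paragraph{Organization}
Section~\ref{sec:setting} fixes the model. Section~\ref{sec:overview} states the theorem and explains where the simplification comes from. Section~\ref{sec:scheme} contains the scheme and its proof, and Section~\ref{sec:other} derives the non-adaptive results. The appendix includes a standard construction of the block code, so that no step depends on an outside result.

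\section{The Setting for Adaptive Interactive Coding}\label{sec:setting}

In this section we recall the model of~\cite{GHS14} and the one fact about block codes that we need.

An \emph{adaptive protocol} lasts a fixed number $N$ of rounds. In every round Alice and Bob each choose, from their own input and history, either to send a symbol or to listen. If exactly one of them sends, the other receives the symbol unless the adversary replaces it, which counts as one \emph{corruption}. If both send, neither receives anything. If both listen, the adversary chooses what they receive for free. The protocol \emph{robustly simulates} a noiseless protocol $\Pi$ for \emph{error rate} $\rho$ if, on all inputs and in every execution with at most $\rho N$ corruptions, both parties output the transcript of $\Pi$ on those inputs.

As usual, we take $\Pi$ to be deterministic and to send one bit per round, with the speaker determined by the preceding bits. Any coins can be treated as part of the inputs, and writing constant size symbols in binary changes the length $n$ of $\Pi$ by a constant factor. A simulation is \emph{computationally efficient} if it runs in time polynomial in $n$, given an oracle for the party's own next bit in $\Pi$. Throughout, $\eps$ is a constant on which all implied constants and polynomials may depend. By decreasing $\eps$ we may assume that $1/\eps$ is an integer and at least $4$.

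\paragraph{Block Codes}
For two words of equal length, the \emph{agreement} $\agr(u,w)$ is the fraction of positions in which they coincide. The following fact is standard; see Appendix~\ref{app:code} for a proof.

\begin{lemma}\label{lem:code}
There is a constant $q=q(\eps)$ such that for every $k$ there is a code $C:\{0,1\}^k\to[q]^m$ with $m=O(k)$ and the following properties. Encodings of distinct messages have agreement at most $\eps$. For every $w\in[q]^m$, at most $2/\eps$ messages $u$ satisfy $\agr(C(u),w)\ge\eps$. Both $C$ and this list of messages can be computed in deterministic polynomial time.
\end{lemma}

\section{Overview}\label{sec:overview}

In this section we state the result and describe the idea of its proof.

\begin{theorem}[{\cite[Theorem 3.1]{GHS14}}]\label{thm:main}
For every $\eps>0$, every $n$-round protocol $\Pi$ over a constant size alphabet is robustly simulated for error rate $2/7-\eps$ by a deterministic, computationally efficient, adaptive protocol with $O(n^2)$ rounds and a constant size alphabet.
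\end{theorem}

\paragraph{Why the Error Rate is $2/7$}
Ignore $\eps$ for the moment. The simulation consists of $7K$ blocks, and the adversary may corrupt just under $2K$ blocks' worth of symbols. Each block a party hears adds to the score of a transcript the best agreement between that block and a message pointing to that transcript. After hearing $t$ blocks,
\begin{align*}
\text{score of any wrong transcript}\ &\le\ \text{errors received by this party},\\
\text{score of the right transcript}\ &\ge\ t-\text{errors in the whole execution}.
\end{align*}
First each party hears $3K$ blocks, so the right transcript scores more than $K$ on both sides. A party that sees no other score above $K$ is finished. To keep a party unfinished costs the adversary $K$, so at most one party is unfinished. That party hears the remaining $K$ blocks. The right transcript then scores more than $2K$, which no wrong transcript can do.

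\paragraph{Why a Threshold is Simpler than a Margin}
The proof in~\cite[Section 6]{GHS14} follows the \emph{lead} of one transcript over another. In the manner of Forney~\cite{For66}, a message at relative distance $\delta$ from the received block casts a vote of weight $\max\{1-2\delta,0\}$. An inclusion--exclusion argument bounds the total weight cast by a list, and a potential function tracks the lead. The decision to listen is based on a confidence value that combines the two best weights with the weight of inconsistent messages.

There is a reason why the lead alone does not suffice. Suppose the adversary impersonates Bob, with a different first bit, for nearly $2K$ of his blocks. Alice then has scores of about $2K$ for a wrong transcript and $K$ for the right one. Bob has about $K$ for the right one and nothing else. Both see a lead of about $K$, yet Alice must listen and Bob must send.

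Counting the scores above a fixed threshold tells these two views apart, and it lets us analyze each transcript on its own. A block that is half corrupted, a block that is forged, and a block that is wasted because the conversation is stalled are all covered by one bound: the right transcript loses at most what the adversary spends. In effect, we show that minimum distance decoding, which~\cite[Theorem 4.1]{GHS14} uses for exchanging two messages, already handles general protocols. Distance-based decoding is also used, together with tree codes, in~\cite{BE17}.

\section{An Adaptive Coding Scheme with Small Alphabet and $O(n^2)$ Rounds}\label{sec:scheme}

We first describe $\Pi$ as a pair of trees, and then give the scheme and its analysis.

\subsection{Interactive Protocols as Pairs of Trees}

A \emph{tree} is a nonempty prefix-closed set of binary strings of length at most $n$. We reserve the word \emph{leaf} for strings of length exactly $n$. For trees $A$ and $T$, let $\tip(A,T)$ be the longest string in $A\cap T$, with ties broken lexicographically.

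Fix the inputs and let $\pi$ be the transcript of $\Pi$. Let $X$ be the tree of all strings in which each bit spoken by Alice is the one that $\Pi$ prescribes, given her input and the preceding bits. Define $Y$ likewise for Bob. Alice can efficiently test membership in $X$, and Bob in $Y$. The strings in $X\cap Y$ are exactly the prefixes of $\pi$. Hence
\begin{equation}\label{eq:tip}
\tip(A,B)\text{ is a prefix of }\pi\quad\text{for all trees }A\subseteq X\text{ and }B\subseteq Y.
\end{equation}

\subsection{The Coding Scheme}

Let $K=n/\eps$. The messages are the trees with at most $1+16K/\eps$ strings. We describe such a tree by going through its strings in breadth-first order and recording, with two bits each, which children are present. Padding with zeros gives descriptions of a common length $k=O(n)$. Let $C$ be the code of Lemma~\ref{lem:code} for this $k$, and write $C(T)$ for the encoding of the description of $T$. A \emph{block} consists of the $m=O(n)$ rounds needed to send one codeword.

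Alice keeps a tree $A\subseteq X$ and a \emph{score} $s(v)$ for every string $v$. She runs Algorithm~\ref{alg:scheme}. Bob does the same with a tree $B\subseteq Y$ and his own scores. In each step of the first phase Alice's block comes first, Bob's block comes second, and both parties update only afterwards.

\begin{algorithm}[ht]
\caption{The Threshold Scheme (Alice's Side)}\label{alg:scheme}
\begin{algorithmic}[1]
\small
\State $A\gets\{\text{empty string}\}$; all scores are $0$
\For{steps $1,\dots,3K$} \Comment{first phase}
  \State send $C(A)$; receive a block $w$; \Call{Update}{$w$}
\EndFor
\If{at least two leaves have score greater than $K$} \Comment{second phase}
  \State in each of the steps $3K+1,\dots,4K$, receive a block $w$ and \Call{Update}{$w$}
\Else
  \State in each of the steps $3K+1,\dots,4K$, send $C(A)$
\EndIf
\State output a leaf of highest score
\Statex
\Procedure{Update}{$w$}
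  \State $\mathcal{L}\gets$ the list of trees $T$ with $\agr(C(T),w)\ge\eps$
  \State $V\gets\{\tip(A,T): T\in\mathcal{L}\}$
  \State for each $v\in V$, increase $s(v)$ by $\max\{\agr(C(T),w): T\in\mathcal{L},\ \tip(A,T)=v\}$
  \State $A\gets A\cup\big(\{v0,v1: v\in V\}\cap X\big)$
\EndProcedure
\end{algorithmic}
\end{algorithm}

An update adds at most $4/\eps$ strings to $A$, each of them in $X$ and a child of a string already in $A$. There are at most $4K$ updates, so $A$ remains a tree of the permitted size inside $X$. Only strings of $A$ have nonzero scores, and only these need to be stored. The scheme is therefore deterministic and efficient, and it uses $N=7Km=O(n^2)$ rounds over the alphabet $[q]$.

\paragraph{Analysis}
We bound Alice's scores after $t$ steps; the same proofs apply to Bob. We take either $t=3K$, or $t=4K$ provided that Alice listens and Bob sends in the second phase. In both cases, Bob sends $C(B)$ and Alice listens to it in each of the first $t$ steps.

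We count corruptions in units of $m$. In these units, let $E$ be the number of corruptions in the whole execution, $e_i$ the number in step $i$ in both directions together, and $E_A$ the number among the symbols that Alice receives in the first $t$ steps.

\begin{lemma}\label{lem:wrong}
Every leaf $z\ne\pi$ has $s(z)\le E_A+\eps t$.
\end{lemma}

\begin{proof}
Suppose a step increases $s(z)$ by $\agr(C(T),w)$, where $\tip(A,T)=z$. By~\eqref{eq:tip}, $T$ is not the tree $B$ that Bob sent. Wherever $C(T)$ agrees with $w$, either the symbol was corrupted or $C(T)$ agrees with $C(B)$. The increase is thus at most the corrupted fraction of $w$ plus $\eps$. Now sum over the $t$ steps.
\end{proof}

\begin{lemma}\label{lem:right}
If $E\le(3-4\eps)K$, then $s(\pi)\ge(1-\eps)t-E-n$.
\end{lemma}

\begin{proof}
Call step $i$ \emph{clear} if $e_i\le1-\eps$. A block received in a clear step has agreement at least $1-e_i\ge\eps$ with the block sent, so the sender's tree is in the receiver's list. Hence in a clear step of the first phase both parties have $\tip(A,B)$ in their sets $V$. This string is a prefix of $\pi$ by~\eqref{eq:tip}. Unless it is $\pi$ itself, the update puts the next prefix of $\pi$ into both trees. Trees never shrink, so after $n$ such steps $\tip(A,B)=\pi$ for good. The first phase does have $n$ clear steps, since otherwise $E>(1-\eps)(3K-n)>(3-4\eps)K$.

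Thus every clear step $i$ after the first $n$ clear steps adds at least $1-e_i$ to $s(\pi)$, and in particular at least $1-\eps-e_i$. A step that is not clear also adds at least $1-\eps-e_i$, because this number is negative. Each of the $n$ remaining steps falls short of this bound by at most $1$. Summing over the $t$ steps gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Error rate $2/7-\eps$ means that $E\le(2-7\eps)K$. Recall that $n=\eps K$. By Lemma~\ref{lem:right} with $t=3K$, both parties end the first phase with
\[
s(\pi)\ \ge\ (1+3\eps)K\ >\ K.
\]
A party that sends in the second phase has no other leaf with score above $K$, and so it outputs~$\pi$.

A party that listens has a wrong leaf with score above $K$. By Lemma~\ref{lem:wrong}, it received more than $(1-3\eps)K$ units of corruption in the first phase. Since $2(1-3\eps)K>E$, at most one party listens. Say Alice does. Then Bob sends, and the two lemmas with $t=4K$ give
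\[
s(\pi)\ \ge\ (2+2\eps)K\ >\ (2-3\eps)K\ \ge\ s(z)
\]
for every leaf $z\ne\pi$. So Alice outputs $\pi$ as well.
\end{proof}

\section{Non-Adaptive Unique Decoding and List Decoding}\label{sec:other}

In this section we note that the first phase alone recovers the non-adaptive schemes of~\cite[Lemma 6.2 and Theorem 3.4]{GHS14}.

\begin{corollary}
Stop Algorithm~\ref{alg:scheme} after its first phase, which is non-adaptive and has $6Km$ rounds. At error rate $1/4-\eps$, each party's leaf of highest score is $\pi$. At error rate $1/2-\eps$, each party has at most $3/\eps^2$ leaves of score at least $2\eps K$, and $\pi$ is one of them.
\end{corollary}

\begin{proof}
We apply Lemmas~\ref{lem:wrong} and~\ref{lem:right} with $t=3K$. In the first case $E\le(3/2-6\eps)K$, so $\pi$ scores at least $(3/2+2\eps)K$ and every other leaf at most $(3/2-3\eps)K$. In the second case $E\le(3-6\eps)K$, so $s(\pi)\ge2\eps K$. An update raises the sum of all scores by at most $2/\eps$, so this sum is at most $6K/\eps$. Hence at most $3/\eps^2$ leaves reach $2\eps K$.
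\end{proof}

\appendix

\section{A List Decodable Block Code}\label{app:code}

In this appendix we prove Lemma~\ref{lem:code} for completeness. Nothing here is new. We concatenate a Reed--Solomon code, folded in the style of Guruswami and Rudra~\cite{GR08}, with a greedy inner code. The decoder is the linear-algebraic form of Sudan's method~\cite{Sud97}, due to Vadhan~\cite{Vad12} and Guruswami and Wang~\cite{GW13}. We do not optimize the dependence on $\eps$.

\begin{proof}[Proof of Lemma~\ref{lem:code}]
We twice use the following Johnson-type bound, in which $2/\alpha$ is an integer.
\begin{itemize}
\item[$(*)$] Among words with pairwise agreement at most $\alpha^2/2$, fewer than $2/\alpha$ have agreement at least $\alpha$ with any given word.
\end{itemize}
Indeed, by inclusion--exclusion the agreement sets of $2/\alpha$ such words would cover at least a fraction $2-\binom{2/\alpha}{2}\alpha^2/2>1$ of the positions.

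\medskip\noindent\emph{Construction.}
Let $\gamma=\eps^2/8$, $r=16/\eps^2$ and $q=2^{(r+1)/\gamma}$. Let $b$ be the least positive integer with $b\lfloor\gamma2^b\rfloor\ge k$. Let $\F$ be the field of size $Q=2^b$, and let $g$ generate its multiplicative group; both can be found by exhaustive search. By the minimality of $b$, we have $m:=bQ=O(k)$. We view each message as a polynomial $f$ over $\F$ of degree less than $d=\lfloor\gamma Q\rfloor$.

A word of $[q]^b$ has agreement greater than $\gamma$ with at most $2^bq^{(1-\gamma)b}=q^b/Q^r$ words. A greedy search through the $q^b=Q^{O(1)}$ words therefore finds a code $D:\F^r\to[q]^b$ with pairwise agreement at most $\gamma$. Let $C(f)$ be the concatenation, over all $x\in\F$, of the pieces
\[
D\big(f(x),f(gx),\dots,f(g^{r-1}x)\big).
\]
Distinct messages take the same value at fewer than $\gamma Q$ points $x$. Their encodings thus have agreement at most $2\gamma=\eps^2/4$. This gives the first property, and $(*)$ with $\alpha=\eps$ gives the second.

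\medskip\noindent\emph{Decoding.}
Split $w$ into pieces $w_x$. Find by exhaustive search all pairs $(x,y)\in\F\times\F^r$ with $\agr(D(y),w_x)\ge\eps/2$. By $(*)$ with $\alpha=\eps/2$, there are fewer than $4Q/\eps$ of them. Next find polynomials $P_0,\dots,P_{r-1}\in\F[Z]$ of degree at most $\eps Q/4$, not all zero, such that $\sum_iP_i(x)y_i=0$ for all these pairs. They exist because this homogeneous linear system has more than $r\eps Q/4=4Q/\eps$ unknowns.

If $\agr(C(f),w)\ge\eps$, then for at least $\eps Q/2$ points $x$ the piece of $C(f)$ at $x$ has agreement at least $\eps/2$ with $w_x$. Each such $x$ is a root of
\[
R_f(Z)=\sum_{i=0}^{r-1}P_i(Z)\,f(g^iZ),
\]
whose degree is less than $\eps Q/4+d<\eps Q/2$. So $f$ lies in the linear space $W=\{f:\deg f<d,\ R_f=0\}$, which we compute by Gaussian elimination.

It remains to see that $W$ is small. Dividing all $P_i$ by a common power of $Z$ does not change $W$, so we may assume that $H(U)=\sum_iP_i(0)U^i$ is a nonzero polynomial. If a nonzero $f\in W$ has lowest-order term $cZ^j$, then the coefficient of $Z^j$ in $R_f$ is $cH(g^j)$, and so $H(g^j)=0$. The powers $g^j$ with $0\le j<d$ are distinct, so fewer than $r$ exponents $j$ occur. Since $W$ has a basis with distinct lowest-order exponents, $\dim W<r$. We can therefore test all $Q^{O(1)}$ members of $W$ and keep the messages whose encodings have agreement at least $\eps$ with $w$.
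\end{proof}

\end{document}
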